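\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[$\mathbb{Z}/2$ harmonic cones with four rays]{$\mathbb{Z}/2$ harmonic cones with four rays:\\ rigidity and non-existence of crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homogeneous $\mathbb{Z}/2$ harmonic $1$-forms and spinors on $\mathbb{R}^3$ which branch along four rays. We prove that no two of the rays can be opposite. Consequently, two strands of the branch set of a $\mathbb{Z}/2$ harmonic $1$-form or spinor on a $3$-manifold never cross at a nonzero angle, although double points do occur in dimension four. We also prove that every critical eigensection on $S^2$ with four branch points is non-degenerate, has an eigenspace of dimension exactly four, and is rigid up to rotations. No symmetry is assumed. These results follow from two bounds on the multiplicities of the twisted Laplacian on $S^2$, both independent of the eigenvalue. The multiplicity is at most $n^2$ for $2n$ branch points without antipodal pairs, and at most $2$ for two antipodal pairs. The second bound comes from the monodromy of the Lam\'e equation.
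\end{abstract}

\maketitle

\section{Introduction}

We first fix the notation. Let $Z$ be a set of $2n$ points of the unit sphere $S^2\subset\mathbb{R}^3$, $n\geq1$, and let $CZ$ be the union of the closed rays from the origin through these points. Denote by $\mathcal{I}_Z$ the flat real line bundle over $S^2\setminus Z$ with holonomy $-1$ around each point of $Z$, and also its pull-back to $\mathbb{R}^3\setminus CZ$. Let $E_\lambda=E_\lambda(Z)$ be the space of \emph{bounded} sections $f$ of $\mathcal{I}_Z$ such that
\begin{equation}\label{eig}
\Delta f+\lambda f=0\quad\text{on }S^2\setminus Z.
\end{equation}
All eigenvalues are positive, and we always write $\lambda=\nu(\nu+1)$ with $\nu>0$. In a stereographic coordinate $w$ centered at $p\in Z$, a nonzero $f\in E_\lambda$ has the form
\begin{equation}\label{exp}
f=\operatorname{Re}\big(a_pw^{j_p+\frac12}\big)+O\big(|w|^{j_p+\frac32}\big),\qquad a_p\neq0,\quad j_p\in\mathbb{Z}_{\geq0}.
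\end{equation}
The eigensection $f$ is called \emph{critical} if $j_p\geq1$ for all $p\in Z$. In this case we also call $\lambda$ and $Z$ critical. A critical eigensection is \emph{non-degenerate} if $j_p=1$ for all $p$. Spinors on $\mathbb{R}^3$ are regarded as functions with values in the quaternions $\mathbb{H}$, and the Dirac operator is $\mathcal{D}=\mathbf{i}\partial_1+\mathbf{j}\partial_2+\mathbf{k}\partial_3$.

\begin{definition}\label{def}
A $1$-form cone on $Z$ is a nonzero closed and coclosed $1$-form on $\mathbb{R}^3\setminus CZ$ with values in $\mathcal{I}_Z$, whose Cartesian components are homogeneous of a degree $\mu>0$ and bounded on $S^2\setminus Z$. A spinor cone on $Z$ is a nonzero section $\psi$ of $\mathcal{I}_Z\otimes\mathbb{H}$ with $\mathcal{D}\psi=0$, whose components satisfy the same conditions.
\end{definition}

The $1$-form cones are exactly the forms $d(|x|^\nu f)$ with $f$ critical; see Section \ref{sec-pre}.

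These objects come from gauge theory. Taubes \cite{T1} and Haydys and Walpuski \cite{HW} showed that $\mathbb{Z}/2$ harmonic $1$-forms and spinors describe the limits of diverging sequences of flat $PSL(2,\mathbb{C})$ connections and of Seiberg--Witten monopoles with several spinors. The cones of Definition \ref{def} are their local models at the vertices of the branch set \cite{T2,TW1}. Deformation theory, as in Donaldson \cite{D}, assumes that the branch set is a smooth link. To go further, one needs to know what can happen when two strands of the link meet, and this leads to cones with four rays.

The following is known. A critical set of two points must be antipodal; see \cite{HMT,TW2}. Taubes and Wu \cite{TW1} used symmetry to construct critical eigensections on the vertices of several regular polyhedra, including the tetrahedron and the cube. In \cite{TW2} they studied the eigenvalues as functions of $Z$. Chen and He \cite{CH} proved that a generic $Z$ is not critical, that infinitely many critical $Z$ exist for each $n\geq2$, and that the tetrahedral examples are non-degenerate and rigid. Haydys, He and Salm \cite{HHS} proved rigidity under the hypotheses that $f$ is non-degenerate and that its eigenspace has the minimal dimension.

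In dimensions four and higher, Haydys, Mazzeo and Takahashi \cite{HMT} showed that a branch set may be immersed, and that tangent cones may vary in continuous families modulo isometries. For instance, $\operatorname{Re}(z_1z_2)^{3/2}$ branches along two planes of $\mathbb{C}^2$ with a transverse double point. Their constructions leave the corresponding questions in dimension three open: \emph{Can two strands of the branch set cross? Can a cone be deformed other than by rotations?} We answer the first question, and we answer the second one for four rays. Our main result is the following.

\begin{theorem}\label{main}
Let $Z\subset S^2$ be any set of four points.
\begin{itemize}
\item[(1)] If $Z$ contains a pair of antipodal points, then $Z$ carries neither a $1$-form cone nor a spinor cone.
\item[(2)] For every $\lambda$ we have $\dim E_\lambda\leq4$, with equality if and only if $\lambda$ is critical. In that case the critical eigensection is unique up to a constant and non-degenerate, and the number
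\begin{equation}\label{sine}
|a_p|^2\prod_{q\in Z\setminus\{p\}}\sin\operatorname{dist}(p,q)
\end{equation}
is the same for all $p\in Z$.
\item[(3)] $Z$ carries a spinor cone if and only if it carries a $1$-form cone.
\item[(4)] Let $Z_i\to Z$ be sets of four points with critical eigenvalues $\lambda_i\to\lambda<\infty$. Then for large $i$, the set $Z_i$ is a rotation of $Z$ and $\lambda_i=\lambda$. In particular, there are only countably many $1$-form cones with four rays, up to rotations and constant factors.
\end{itemize}
\end{theorem}

In Section \ref{sec-app} we deduce from (1) that on any Riemannian $3$-manifold, two $C^1$ strands of a branch set cannot cross at a nonzero angle. Theorem \ref{main} rests on the following multiplicity bounds.

\begin{theorem}\label{mult}\
\begin{itemize}
\item[(1)] If $Z$ consists of two antipodal pairs, then $\dim E_\lambda\leq2$ for all $\lambda$. Moreover, $\nu$ is never an integer, and for each $l\in\mathbb{Z}_{\geq0}$ exactly $2l+2$ eigenvalues, counted with multiplicity, satisfy $l<\nu<l+1$.
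\item[(2)] If $Z$ consists of $2n$ points and contains no antipodal pair, then $\dim E_\lambda\leq n^2$ for all $\lambda$.
\end{itemize}
\end{theorem}

\begin{remark}
The bound $n^2$ is attained for $n=1$ and $n=2$. Some hypothesis on antipodal pairs is needed, because the multiplicities are unbounded when $Z$ is a single antipodal pair. Theorem \ref{main}-(1) fails for eight points, because the cone over the vertices of the cube is a union of four lines. We do not decide whether all cones with six or more rays are rigid.
\end{remark}

\begin{remark}
The idea of differentiating eigensections along rotations, and the resulting quadratic identities for their leading coefficients, are due to Taubes and Wu \cite{TW2} and Chen and He \cite{CH}. We claim no novelty for Lemma \ref{green} and its direct consequences, which overlap with the calculations in \cite{CH}. We combine these identities with a dimension count modeled on Castelnuovo's bound for algebraic curves \cite[Chapter III]{ACGH}. For two antipodal pairs this count breaks down, because the contributions of $p$ and $-p$ may cancel. In that case we separate variables and show that the eigenvalue determines the monodromy of the resulting Lam\'e equation up to signs. Confocal coordinates were used by Yan \cite{Y} to construct $\mathbb{Z}/2$ harmonic functions branched along ellipsoids.
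\end{remark}

Section \ref{sec-pre} collects the local facts that we need. We prove Theorem \ref{mult}-(1) in Section \ref{sec-lame} and Theorem \ref{mult}-(2) in Section \ref{sec-gen}. The proof of Theorem \ref{main} is completed in Section \ref{sec-proof}, and Section \ref{sec-app} contains the application to $3$-manifolds.

\section{Preliminaries}\label{sec-pre}

\subsection{Local expansions}
Let $\Sigma\to S^2$ be the double cover branched over $Z$. Sections of $\mathcal{I}_Z$ are the odd functions on $\Sigma$. Choose a stereographic coordinate $z$ whose pole is not in $Z\cup(-Z)$, and regard $Z$ as a subset of $\mathbb{C}\setminus\{0\}$. The antipode of $p$ is $p^*=-1/\bar p$. Near $p\in Z$ we use
\[
w=\frac{z-p}{1+\bar pz}=\eta^2,
\]
so that $\eta$ is a coordinate on $\Sigma$. Equation \eqref{eig} becomes
\[
f_{\eta\bar\eta}+\frac{4\lambda|\eta|^2}{(1+|\eta|^4)^2}f=0.
\]
A bounded solution has a removable singularity at $\eta=0$ and is real analytic in $\eta$. Thus $E_\lambda$ is also the space of weak solutions in $H^1$, where $H^1$ denotes the Sobolev space of odd functions on $\Sigma$. In particular, the eigenvalues are positive, discrete and of finite multiplicity.

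From now on we also allow complex eigensections $f\in E_\lambda\otimes\mathbb{C}$. The Taylor series of $f$ in $\eta,\bar\eta$ has only terms of odd degree, and its lowest homogeneous part is harmonic. Hence for $f\neq0$,
\begin{equation}\label{cexp}
f=\alpha_{p,+}w^{j_p+\frac12}+\alpha_{p,-}\bar w^{j_p+\frac12}+O\big(|w|^{j_p+\frac32}\big),\qquad(\alpha_{p,+},\alpha_{p,-})\neq(0,0),
\end{equation}
and this expansion may be differentiated. For real $f$ it is \eqref{exp}, with $a_p=2\alpha_{p,+}$. Define
\[
F_j:=\{f\in E_\lambda\otimes\mathbb{C}\;|\;f=O(|w|^{j+\frac12})\text{ at every }p\in Z\},\qquad j\geq0.
\]
Then $F_0=E_\lambda\otimes\mathbb{C}$, $F_j=0$ for large $j$, and $\lambda$ is critical if and only if $F_1\neq0$.

\subsection{The action of rotations}
Let $\mathcal{P}_d$ be the space of complex polynomials of degree at most $d$. The complexified Killing fields of $S^2$ are
\[
L_P=P(z)\partial_z+\bar z^2P(-1/\bar z)\partial_{\bar z},\qquad P\in\mathcal{P}_2,
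\]
and they commute with $\Delta$. Put $J:=Z\times\{+,-\}$ and
\[
\tau_{p,+}:=p,\quad\tau_{p,-}:=p^*,\qquad
\kappa_{p,+}:=\frac{1}{1+|p|^2},\quad\kappa_{p,-}:=\frac{\bar p^2}{1+|p|^2}.
\]
At the point $p$ we have
\begin{equation}\label{Lp}
L_P=\kappa_{p,+}P(\tau_{p,+})\,\partial_w+\kappa_{p,-}P(\tau_{p,-})\,\partial_{\bar w}.
\end{equation}
The following consequence of \eqref{cexp} will be used several times.

\begin{lemma}\label{lower}
Let $L$ be a real Killing field and $f$ a critical eigensection. Then $Lf\in E_\lambda$. If $L(p)\neq0$, then $Lf\neq0$ and $j_p(Lf)=j_p(f)-1$. If $L(p)=0$, then $Lf$ vanishes at $p$ to at least the same order as $f$.
\end{lemma}

For $f\in F_j$, let $\alpha^{(j)}_{p,+}$ and $\alpha^{(j)}_{p,-}$ be the coefficients of $w^{j+1/2}$ and $\bar w^{j+1/2}$ at $p$, which may be zero. Define
\[
c_j(f):=\big(\kappa_m^j\alpha_m^{(j)}\big)_{m\in J}\in\mathbb{C}^J,\qquad W_j:=c_j(F_j).
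\]
The kernel of $c_j$ is $F_{j+1}$, so
\begin{equation}\label{sum}
\dim E_\lambda=\sum_{j\geq0}\dim W_j.
\end{equation}
Polynomials act on $\mathbb{C}^J$ by $(Pc)_m:=P(\tau_m)c_m$. For a subspace $W$, we write $\mathcal{P}_dW$ for the span of all $Pc$ with $P\in\mathcal{P}_d$ and $c\in W$. We equip $\mathbb{C}^J$ with the non-degenerate bilinear form
\[
\langle c,c'\rangle:=\sum_{m\in J}\kappa_mc_mc'_m.
\]

\begin{lemma}[cf. \cite{CH,TW2}]\label{green}
We have $\mathcal{P}_2W_j\subset W_{j-1}$ for $j\geq1$, and
\begin{equation}\label{orth}
\langle\mathcal{P}_2W_0,W_0\rangle=0.
\end{equation}
Consequently, every $c\in W_1$ satisfies
\begin{equation}\label{six}
\sum_{m\in J}\kappa_mc_m^2P(\tau_m)=0\quad\text{for all }P\in\mathcal{P}_6.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in F_j$ with $j\geq1$. By \eqref{cexp} and \eqref{Lp}, we have $L_Pf\in F_{j-1}$ and
\begin{equation}\label{shift}
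c_{j-1}(L_Pf)=(j+\tfrac12)Pc_j(f).
\end{equation}
This proves the inclusion.

Now let $f,g\in F_0$, and put $c=c_0(f)$, $c'=c_0(g)$. Both $g$ and $h:=L_Pf$ solve \eqref{eig}. Near $p$,
\[
h=\tfrac12\kappa_{p,+}(Pc)_{p,+}w^{-\frac12}+\tfrac12\kappa_{p,-}(Pc)_{p,-}\bar w^{-\frac12}+O(|w|^{\frac12}).
\]
With $w=\rho e^{i\phi}$, it follows that
\[
\lim_{\rho\to0}\int_0^{2\pi}(h\,\partial_\rho g-g\,\partial_\rho h)\rho\,d\phi=\pi\sum_{\pm}\kappa_{p,\pm}(Pc)_{p,\pm}c'_{p,\pm}.
\]
By Green's formula on the complement of small discs around $Z$, the sum of these limits over $p\in Z$ is zero. This is \eqref{orth}.

Finally, for $c\in W_1$ and $P_1,P_2,P_3\in\mathcal{P}_2$ we obtain $\langle P_1P_2c,P_3c\rangle=0$. The products $P_1P_2P_3$ span $\mathcal{P}_6$, so \eqref{six} holds.
\end{proof}

\subsection{Cones and eigensections}
The Cartesian components of a cone of degree $\mu$ are harmonic, so their restrictions to $S^2$ belong to $E_{\mu(\mu+1)}$.

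\begin{lemma}\label{cones}\
\begin{itemize}
\item[(i)] \cite{TW1} The $1$-form cones on $Z$ are the forms $d(|x|^\nu f)$, where $f$ is a critical eigensection with eigenvalue $\nu(\nu+1)$.
\item[(ii)] If $Z$ carries a $1$-form cone, then it carries a spinor cone.
\item[(iii)] If $Z$ carries a spinor cone of degree $\mu$, then either $\dim E_{\mu(\mu+1)}\geq4$ or $Z$ carries a $1$-form cone.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v=\sum v_idx_i$ be a cone of degree $\mu$. Then $v=dF$, where $F=(\mu+1)^{-1}\sum x_iv_i$ is harmonic and homogeneous of degree $\mu+1$. The restriction of $F$ to $S^2$ is an eigensection with bounded gradient, so it is critical by \eqref{exp}. Conversely, if $f$ is critical, then $d(|x|^\nu f)$ is nonzero, closed, coclosed and bounded on $S^2\setminus Z$. Its components have degree $\nu-1$. Since $\nu(\nu-1)$ is then an eigenvalue, it is positive, and so $\nu>1$.

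(ii) Regard a $1$-form $v$ as a function with values in $\operatorname{Im}\mathbb{H}$. Then
\begin{equation}\label{dirac}
\mathcal{D}v=-\operatorname{div}v+\operatorname{curl}v,
\end{equation}
so a $1$-form cone is a spinor cone.

(iii) If $\dim E_{\mu(\mu+1)}\leq3$, the four real components of the spinor cone $\psi$ are linearly dependent. So there is a constant $q\in\mathbb{H}\setminus\{0\}$ with $\operatorname{Re}(\psi q)\equiv0$. Since $\mathcal{D}(\psi q)=(\mathcal{D}\psi)q=0$, formula \eqref{dirac} shows that $\psi q$ is a $1$-form cone.
\end{proof}

\section{The special case of two lines}\label{sec-lame}

In this section $Z$ consists of two antipodal pairs. After a rotation,
\[
Z=\{(\pm k,\pm k',0)\},\qquad k,k'>0,\quad k^2+k'^2=1.
\]
We use the standard facts on Jacobi's elliptic functions from \cite[Chapter XXII]{WW}. Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $k$ and $k'$.

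\subsection{Sphero-conal coordinates}
Put $u=K-s$, $v=K'-t$ and
\[
x_1=\sn(u,k)\dn(v,k'),\quad x_2=\dn(u,k)\sn(v,k'),\quad x_3=\cn(u,k)\cn(v,k').
\]
This map identifies $\Sigma$ with the torus $\mathbb{R}^2/(4K\mathbb{Z}\times4K'\mathbb{Z})$, and the deck transformation with $(s,t)\mapsto(-s,-t)$. It sends the rectangle $[0,2K]\times[0,2K']$ onto the hemisphere $x_3\geq0$ and its corners to $Z$. The round metric pulls back to
\[
\big(k^2\cn^2(u,k)+k'^2\cn^2(v,k')\big)(ds^2+dt^2)=\big(V(s)-V(it)\big)(ds^2+dt^2),
\]
where
\[
V(\zeta):=k^2\cn^2(K-\zeta,k)=k^2k'^2\sd^2(\zeta,k).
\]
The function $V$ is even and elliptic with periods $2K$ and $2iK'$. Modulo periods its only pole is $\zeta_0:=K+iK'$, where $V=-(\zeta-\zeta_0)^{-2}+O(1)$. Thus $E_\lambda$ is the space of smooth odd functions on the torus which satisfy
\begin{equation}\label{torus}
f_{ss}+f_{tt}+\lambda\big(V(s)-V(it)\big)f=0.
\end{equation}

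Equation \eqref{torus} is invariant under the four reflections
\[
s\mapsto-s,\qquad t\mapsto-t,\qquad s\mapsto2K-s,\qquad t\mapsto2K'-t,
\]
which commute on the torus. Hence $E_\lambda=E_\lambda'\oplus E_\lambda''$, where the elements of $E_\lambda'$ are odd in $s$ and even in $t$, and those of $E_\lambda''$ are even in $s$ and odd in $t$. Exchanging $(s,k)$ with $(t,k')$ exchanges the two types, so it suffices to study $E_\lambda'$. This space is the direct sum of the four subspaces
\[
E'_\lambda(\delta_1,\delta_2):=\{f\in E_\lambda'\;|\;f(2K-s,t)=\delta_1f(s,t),\ f(s,2K'-t)=\delta_2f(s,t)\},
\]
where $\delta_1,\delta_2\in\{\pm1\}$.

\begin{lemma}\label{bracket}
If $E'_\lambda(\delta_1,\delta_2)\neq0$, then $\nu\notin\mathbb{Z}$ and $\delta_1\delta_2=(-1)^{\lfloor\nu\rfloor}$. Moreover, for each $l\in\mathbb{Z}_{\geq0}$,
\[
\sum_{l<\nu<l+1}\dim E'_{\nu(\nu+1)}=l+1.
\]
\end{lemma}

\begin{proof}
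By restriction and reflection, $E'_\lambda$ is the eigenspace of the mixed problem on the hemisphere with the Dirichlet condition on the two arcs $s\in\{0,2K\}$ and the Neumann condition on the two arcs $t\in\{0,2K'\}$. The number $\delta=\delta_1\delta_2$ is the parity under the half-turn about the $x_3$-axis.

Fix $\delta$ and consider only functions of this parity. Let $\lambda_i^N$, $\lambda_i^M$ and $\lambda_i^D$ be the $i$-th eigenvalues of the Neumann, mixed and Dirichlet problems on the hemisphere. The Neumann eigenfunctions are the spherical harmonics which are even in $x_3$ and have a degree $l$ with $(-1)^l=\delta$. There are $l+1$ of them for each such $l$. The Dirichlet eigenfunctions are those which are odd in $x_3$ and have degree $l+1$, for the same values of $l$. Again there are $l+1$ of them. Hence each such $l$ corresponds to exactly $l+1$ indices $i$, and for these the min-max principle gives
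\[
l(l+1)=\lambda_i^N\leq\lambda_i^M\leq\lambda_i^D=(l+1)(l+2).
\]

It remains to see that both inequalities are strict. Suppose $\lambda_i^N=\lambda_i^M$. Choose $f\neq0$ in the span of the first $i$ mixed eigenfunctions and orthogonal to the first $i-1$ Neumann eigenfunctions. Its Rayleigh quotient is at most $\lambda_i^M$ and at least $\lambda_i^N$. Equality holds in both estimates, so $f$ is an eigenfunction of both problems. Then $f$ has zero Cauchy data on an arc and vanishes identically, a contradiction. The same argument excludes $\lambda_i^M=\lambda_i^D$.
\end{proof}

\subsection{The monodromy of the Lam\'e equation}
Fix $\lambda=\nu(\nu+1)$ with $\nu>0$. For $B\in\mathbb{C}$ consider the Lam\'e equation
\begin{equation}\label{lame}
y''(\zeta)=\big(B-\lambda V(\zeta)\big)y(\zeta).
\end{equation}
Its local exponents at $\zeta_0$ are $-\nu$ and $\nu+1$.

The function $\xi=V(\zeta)$ maps the open rectangle $\Pi$ with vertices $iK',0,K,\zeta_0$ conformally onto a half-plane, and sends these vertices to $-k'^2,0,k^2,\infty$. In the variable $\xi$, equation \eqref{lame} is Fuchsian with these four singular points. Let $Y=(y_1,y_2)^T$ be a basis of solutions on $\Pi$. It extends holomorphically to neighborhoods of $0$, $K$ and $iK'$. Define matrices $M_0,M_1,M_2$ by the following identities, each valid near the corresponding vertex:
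\[
Y(-\zeta)=M_0Y(\zeta),\quad Y(2K-\zeta)=M_1Y(\zeta),\quad Y(2iK'-\zeta)=M_2Y(\zeta).
\]
These are the monodromy matrices along simple loops around $\xi=0$, $k^2$ and $-k'^2$, based in the half-plane. They generate the monodromy group, and each is an involution of determinant $-1$. Since $0$ lies between $k^2$ and $-k'^2$, the product
\[
N:=M_1M_0M_2
\]
is the monodromy matrix along a simple loop around $\xi=\infty$, and this loop does not depend on $B$. In the variable $\zeta$ the loop is a half-turn around $\zeta_0$. So there is a sign $\sigma$, independent of $B$, such that the solution with exponent $\nu+1$ is multiplied by $e^{\pi i\sigma(\nu+1)}$ along this loop, and
\begin{equation}\label{trace}
\operatorname{tr}N=e^{-\pi i\sigma\nu}+e^{\pi i\sigma(\nu+1)}=-2i\sigma\sin\pi\nu.
\end{equation}

The next lemma says that the monodromy determines $B$. Its proof adapts a classical argument of Poincar\'e; see \cite{Kra,Po}.

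\begin{lemma}\label{unique}
Let $Y$ and $\tilde Y$ be bases of solutions of \eqref{lame} with parameters $B$ and $\tilde B$. Suppose that $\tilde M_i=\pm M_i$ for $i=0,1,2$, that $\tilde N=N$, and that $N$ is not a scalar matrix. Then $\tilde B=B$.
\end{lemma}

\begin{proof}
Let $\Theta:=y_1\tilde y_2-y_2\tilde y_1$. Along each of the three generating loops, $\Theta$ is multiplied by $\pm1$. It is bounded near the three finite singular points. Hence $\Theta^2$ is an entire function of $\xi$.

Choose a nonzero row vector $b$ such that $bY$ has exponent $\nu+1$ at $\zeta_0$. Then $bN=e^{\pi i\sigma(\nu+1)}b$. Since $N$ is not scalar, this equation determines $b$ up to a factor, even if the two eigenvalues of $N$ coincide. As $\tilde N=N$, the solution $b\tilde Y$ also has exponent $\nu+1$. Every solution of either equation is $O(|\zeta-\zeta_0|^{-\nu})$ in sectors of bounded opening. For a row vector $b'$ independent of $b$, the function $\Theta$ is a constant multiple of
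\[
(bY)(b'\tilde Y)-(b'Y)(b\tilde Y)=O(|\zeta-\zeta_0|).
\]
So $\Theta^2\to0$ as $\xi\to\infty$, and $\Theta\equiv0$ by Liouville's theorem. Therefore $y_1/y_2=\tilde y_1/\tilde y_2$. The Schwarzian derivatives of the two sides are $-2(B-\lambda V)$ and $-2(\tilde B-\lambda V)$, which gives $B=\tilde B$.
\end{proof}

Let $y_B^{\rm o}$ and $y_B^{\rm e}$ be nonzero odd and even solutions of \eqref{lame} near $\zeta=0$. Each is unique up to a factor. We call $B$ \emph{admissible} if there are signs $\delta_1,\delta_2$ such that
\begin{equation}\label{adm}
y_B^{\rm o}(2K-s)=\delta_1y_B^{\rm o}(s),\qquad y_B^{\rm e}(2iK'-it)=\delta_2y_B^{\rm e}(it),\qquad s,t\in\mathbb{R}.
\end{equation}
Here the two solutions are continued along the real and imaginary axes respectively. For such $B$, the product $y_B^{\rm o}(s)y_B^{\rm e}(it)$ is a nonzero element of $E_\lambda'(\delta_1,\delta_2)\otimes\mathbb{C}$.

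\begin{proposition}\label{oneB}
For each $\lambda$, at most one $B$ is admissible.
\end{proposition}

\begin{proof}
Let $B$ be admissible and take $Y=(y_B^{\rm o},y_B^{\rm e})^T$. By \eqref{adm} and $\det M_i=-1$, there are $\alpha,\beta\in\mathbb{C}$ such that
\[
M_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
M_1=\delta_1\begin{pmatrix}1&0\\ \alpha&-1\end{pmatrix},\quad
M_2=\delta_2\begin{pmatrix}-1&\beta\\0&1\end{pmatrix}.
\]
Lemma \ref{bracket} gives $\nu\notin\mathbb{Z}$ and $\delta_1\delta_2=(-1)^{\lfloor\nu\rfloor}$. Hence
\[
N=(-1)^{\lfloor\nu\rfloor}\begin{pmatrix}1&-\beta\\ \alpha&-1-\alpha\beta\end{pmatrix},
\]
and \eqref{trace} yields
\[
\alpha\beta=2i\sigma(-1)^{\lfloor\nu\rfloor}\sin\pi\nu\neq0.
\]
Multiplying $y_B^{\rm o}$ by $\alpha$ replaces $(\alpha,\beta)$ by $(1,\alpha\beta)$. After this normalization, the matrices $M_0$, $\delta_1M_1$, $\delta_2M_2$ and $N$ depend only on $\nu$, and $N$ is not scalar. By Lemma \ref{unique}, any two admissible values of $B$ are equal.
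\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}-(1)]
Let $f\in E_\lambda'(\delta_1,\delta_2)$. Consider the operator $\partial_s^2+\lambda V(s)$ on $[0,K]$ with the Dirichlet condition at $0$. At $K$ impose the Neumann condition if $\delta_1=1$ and the Dirichlet condition if $\delta_1=-1$. This regular Sturm--Liouville problem has a complete system of real eigenfunctions $y_B^{\rm o}$, and each satisfies the first identity in \eqref{adm}. By \eqref{torus} and integration by parts, the coefficient
\[
g_B(t):=\int_0^Kf(s,t)y_B^{\rm o}(s)\,ds
\]
satisfies $g_B''=-(B-\lambda V(it))g_B$. It is even, so it is a multiple of $y_B^{\rm e}(it)$. Also $g_B(2K'-t)=\delta_2g_B(t)$. Hence $g_B\equiv0$ unless $B$ is admissible.

By Proposition \ref{oneB}, all four spaces $E_\lambda'(\delta_1,\delta_2)$ therefore consist of multiples of one and the same product. Thus $\dim E_\lambda'\leq1$, and likewise $\dim E_\lambda''\leq1$. The remaining assertions follow from Lemma \ref{bracket} and its counterpart for $E_\lambda''$.
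\end{proof}

\begin{corollary}\label{twopairs}
If $Z$ consists of two antipodal pairs, then $Z$ is not critical.
\end{corollary}

\begin{proof}
Suppose $f\in E_\lambda$ is critical. A nonzero real Killing field $L$ has only two zeros, so $Lf\neq0$ by Lemma \ref{lower}. Hence $L\mapsto Lf$ embeds a space of dimension three in $E_\lambda$. This contradicts Theorem \ref{mult}-(1).
\end{proof}

\section{The general case via rotations}\label{sec-gen}

\subsection{No antipodal pair}
Suppose that $Z$ has $2n$ points and no antipodal pair. Equivalently, the $4n$ numbers $\tau_m$ are distinct.

\begin{lemma}\label{growth}
If $W\neq0$ is a subspace of $\mathbb{C}^J$ with $\langle\mathcal{P}_2W,W\rangle=0$, then
\[
\dim\mathcal{P}_2W\geq\dim W+2.
\]
\end{lemma}

\begin{proof}
Consider the chain $W\subset\mathcal{P}_1W\subset\mathcal{P}_2W$. If either inclusion is an equality, then $\mathcal{P}_2W$ is invariant under the diagonal matrix $\operatorname{diag}(\tau_m)$. Since the $\tau_m$ are distinct, $\mathcal{P}_2W$ is then a coordinate subspace, and the form $\langle\cdot,\cdot\rangle$ is non-degenerate on it. But $W$ lies in this subspace and is orthogonal to it. This forces $W=0$, a contradiction.
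\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}-(2)]
Put $d_j=\dim W_j$. By Lemma \ref{green}, we have $W_j\subset W_0$ for all $j$, so Lemma \ref{growth} applies to every nonzero $W_j$. If $d_0>0$, the inclusion $\mathcal{P}_2W_0\subset W_0^\perp$ gives $d_0+2\leq4n-d_0$. If $j\geq1$ and $d_j>0$, the inclusion $\mathcal{P}_2W_j\subset W_{j-1}$ gives $d_j+2\leq d_{j-1}$. By induction,
\begin{equation}\label{dj}
d_j\leq\max\{2n-1-2j,\,0\}.
\end{equation}
Now \eqref{sum} yields $\dim E_\lambda\leq(2n-1)+(2n-3)+\dots+1=n^2$.
\end{proof}

\begin{proposition}\label{nopair}
Theorem \ref{main}-(2) holds if $Z$ has four points and no antipodal pair. Moreover, if $f\in E_\lambda$ is critical, then
\begin{equation}\label{span}
E_\lambda=\mathbb{R}f\oplus\{Lf\;|\;L\text{ is a real Killing field}\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dj}, we have $d_0\leq3$, $d_1\leq1$ and $F_2=0$. If $\lambda$ is not critical, then $\dim E_\lambda=d_0\leq3$. If $\lambda$ is critical, then $\dim F_1=d_1=1$. The space $F_1$ is stable under complex conjugation, so it is spanned by a real $f$. Lemmas \ref{green} and \ref{growth} give $d_0=3$ and $W_0=\mathcal{P}_2W_1$. Thus $\dim E_\lambda=4$, and \eqref{span} follows from \eqref{shift}.

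Let $c=c_1(f)\neq0$. Up to a factor, there is exactly one linear relation among the values of the polynomials in $\mathcal{P}_6$ at eight distinct points. Hence \eqref{six} gives
\[
\kappa_mc_m^2=C\prod_{m'\neq m}(\tau_m-\tau_{m'})^{-1},\qquad m\in J,
\]
for a constant $C\neq0$. In particular no $c_m$ vanishes, so $f$ is non-degenerate. For $m=(p,+)$, taking absolute values gives
\[
|a_p|^2\,|p-p^*|\prod_{q\neq p}|p-q|\,|p-q^*|=4|C|(1+|p|^2)^3.
\]
We substitute the elementary formulas
\[
|p-p^*|=\frac{1+|p|^2}{|p|},\qquad
|p-q|\,|p-q^*|=\frac{(1+|p|^2)(1+|q|^2)}{2|q|}\sin\operatorname{dist}(p,q).
\]
It follows that \eqref{sine} equals $32|C|\prod_{q\in Z}|q|(1+|q|^2)^{-1}$, which does not depend on $p$.
\end{proof}

\subsection{One antipodal pair}

\begin{proposition}\label{onepair}
Let $Z=\{p,p^*,q_1,q_2\}$ be a set of four points, where $q_1$ and $q_2$ are not antipodal. Then $Z$ is not critical, and $\dim E_\lambda\leq3$ for all $\lambda$.
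\end{proposition}

\begin{proof}
The numbers $\tau_m$ take six distinct values. The values $p,p^*$ occur twice, and the values $q_1,q_1^*,q_2,q_2^*$ occur once.

\textbf{Step 1.} Suppose that a critical eigensection exists. Among all critical eigensections choose $f$ for which $j:=\min\{j_{q_1},j_{q_2}\}$ is smallest. Let $L\neq0$ be a real Killing field vanishing at $p$ and $p^*$. If $j\geq2$, then by Lemma \ref{lower} the section $Lf$ is critical and has a smaller value of $j$. So $j=1$.

Therefore $c=c_1(f)$ has a nonzero entry $c_m$ with $m\in\{q_1,q_2\}\times\{+,-\}$. Let $P$ be the monic polynomial of degree five whose zeros are the five values different from $\tau_m$. Then \eqref{six} reads $\kappa_mc_m^2P(\tau_m)=0$, a contradiction.

\textbf{Step 2.} By Step 1, $\dim E_\lambda=\dim W_0$. Suppose this number is at least $4$. Since $W_0\subset\mathcal{P}_2W_0\subset W_0^\perp\subset\mathbb{C}^8$, we get $W_0=\mathcal{P}_2W_0$. So $W_0$ is the direct sum of its intersections with the eigenspaces of $\operatorname{diag}(\tau_m)$. These eigenspaces have dimensions $2,2,1,1,1,1$, and the form is non-degenerate on each of them. As $W_0$ is isotropic, $\dim W_0\leq2$, a contradiction.
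\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}-(1), (2), (3)]
If $Z$ contains an antipodal pair, then $Z$ is not critical and $\dim E_\lambda\leq3$ for all $\lambda$. This follows from Theorem \ref{mult}-(1), Corollary \ref{twopairs} and Proposition \ref{onepair}. Together with Proposition \ref{nopair}, it proves (2).

By (2) and Lemma \ref{cones}-(i), the first alternative in Lemma \ref{cones}-(iii) implies the second. So a spinor cone on $Z$ gives a $1$-form cone on $Z$. The converse is Lemma \ref{cones}-(ii), and (3) follows.

Finally, a set $Z$ with an antipodal pair is not critical, so it carries no $1$-form cone. By (3) it carries no spinor cone either. This proves (1).
\end{proof}

Part (2) shows that for four points the hypotheses of the rigidity theorem in \cite{HHS} always hold. We include a direct proof of the form of rigidity stated in (4).

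\begin{proof}[Proof of Theorem \ref{main}-(4)]
Suppose, after passing to a subsequence, that no $Z_i$ is a rotation of $Z$. Further subsequences are taken below without mention. Let $f_i\in E_{\lambda_i}(Z_i)$ be critical.

\textbf{Step 1.} We move $f_i$ to the fixed bundle $\mathcal{I}_Z$.

Write $Z_i=\{p_i\,|\,p\in Z\}\subset\mathbb{R}^3$ with $p_i\to p$. Rotate $Z_i$ so that $\epsilon_i^2:=\sum_p|p_i-p|^2$ is minimal. Then $0<\epsilon_i\to0$, and we may assume $(p_i-p)/\epsilon_i\to e_p\in T_pS^2$. The minimality gives
\begin{equation}\label{slice}
\sum_p|e_p|^2=1,\qquad\sum_pe_p\cdot L(p)=0\quad\text{for every real Killing field }L.
\end{equation}
Choose Killing fields $L_{i,p}\to L_p$ such that the time-$\epsilon_i$ flow of $L_{i,p}$ takes $p$ to $p_i$. Then $L_p(p)=e_p$. Let $\chi_p$ be cut-off functions with disjoint supports and $\chi_p=1$ near $p$. Put
\[
X_i:=\sum_p\chi_pL_{i,p},\qquad X:=\sum_p\chi_pL_p,
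\]
and let $\Phi_i$ be the time-$\epsilon_i$ flow of $X_i$. For large $i$, the map $\Phi_i$ is an isometry on a fixed small disc $D_p$ centered at each $p$. The section $u_i:=\Phi_i^*f_i$ of $\mathcal{I}_Z$, normalized by $\|u_i\|_{L^2}=1$, satisfies
\begin{equation}\label{pert}
(\Delta+\lambda)u_i=(\lambda-\lambda_i)u_i-\epsilon_iA_iu_i.
\end{equation}
Here $A_i$ are second order operators whose coefficients vanish on the discs $D_p$ and converge smoothly to those of $[X,\Delta]$. The sequence $u_i$ is bounded in $H^1$. So $u_i\to f$ in $L^2$ and smoothly away from $Z$, where $f\in E_\lambda$ and $\|f\|_{L^2}=1$.

\textbf{Step 2.} We express criticality by conditions which are continuous on $L^2$.

Let $(\rho,\phi)$ be polar coordinates on $D_p$, and define $\ell=(\ell_p)_{p\in Z}$ by
\[
\ell_p(u):=\int_{D_p}u\,e^{-i\phi/2}\,dA.
\]
For a bounded eigensection on $D_p$, the Fourier coefficient of $e^{i\phi/2}$ is a bounded solution of a radial equation with exponents $\pm\frac12$. It therefore equals the coefficient of $w^{1/2}$ times a radial function, which depends only on the eigenvalue and is positive for small $\rho>0$. Hence $\ell(u_i)=0$.

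We take the discs so small that the radial function belonging to $\lambda$ is positive on them. Then for a real bounded solution $g$ of \eqref{eig} on $D_p$, the condition $\ell_p(g)=0$ is equivalent to $g=O(|w|^{3/2})$. Since $\ell(f)=\lim\ell(u_i)=0$, the limit $f$ is critical. By part (1) and Proposition \ref{nopair}, $f$ is non-degenerate, \eqref{span} holds, and the kernel of $\ell$ on $E_\lambda$ is $\mathbb{R}f$.

\textbf{Step 3.} We pass to the first variation.

Pairing \eqref{pert} with $f$ gives $\lambda_i-\lambda=O(\epsilon_i)$. So we may assume $(\lambda-\lambda_i)/\epsilon_i\to\gamma\in\mathbb{R}$. Define
\[
h_i:=\epsilon_i^{-1}\big(u_i-(u_i,f)_{L^2}f\big).
\]
Then $\ell(h_i)=0$, and $(\Delta+\lambda)h_i$ is bounded in $L^2$ by \eqref{pert}. So the component of $h_i$ orthogonal to $E_\lambda$ is bounded in $H^1$. The component in $E_\lambda$ is orthogonal to $f$ and has bounded image under $\ell$, so it is bounded as well. Thus $h_i\to h$ weakly in $H^1$, where $\ell(h)=0$ and
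\[
(\Delta+\lambda)h=\gamma f-[X,\Delta]f=\gamma f+(\Delta+\lambda)Xf.
\]
On $D_p$ the section $Xf=L_pf$ is a bounded solution of \eqref{eig}, so $Xf\in H^1$. Pairing the last equation with $f$ gives $\gamma=0$. Hence $Xf-h\in E_\lambda$, and by \eqref{span},
\[
Xf-h=bf+Lf
\]
for some $b\in\mathbb{R}$ and some real Killing field $L$. Applying $\ell_p$, we obtain $\ell_p((L_p-L)f)=0$. Since $f$ is non-degenerate, Lemma \ref{lower} forces $L(p)=L_p(p)=e_p$ for every $p\in Z$. This contradicts \eqref{slice}.

Therefore $Z_i$ is a rotation of $Z$ for large $i$. Then $\lambda_i=\lambda$ for large $i$, because the spectrum of $Z$ is discrete. So the critical pairs $(Z,\lambda)$ with $|Z|=4$ form a discrete, hence countable, set modulo rotations. By part (2), each pair gives one cone up to a constant factor.
\end{proof}

\section{Applications}\label{sec-app}

Let $M$ be a Riemannian $3$-manifold. A $\mathbb{Z}/2$ harmonic spinor on $M$ consists of a closed set $\mathcal{Z}\subset M$, a Euclidean real line bundle over $M\setminus\mathcal{Z}$, and a nonzero harmonic spinor $\psi$ with values in this bundle. One requires that $\nabla\psi$ be locally square integrable on $M$, and that $|\psi|$ extend to a H\"older continuous function vanishing on $\mathcal{Z}$. A $\mathbb{Z}/2$ harmonic $1$-form is defined in the same way, with a closed and coclosed $1$-form in place of the spinor. We need the blow-up theorem of Taubes.

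\medskip
\noindent\textbf{Theorem 6.A.} \cite{T2} \emph{Let $\psi$ be a $\mathbb{Z}/2$ harmonic spinor or $1$-form on a connected Riemannian $3$-manifold, and let $x\in\mathcal{Z}$. There are $r_i\to0$ and $C_i>0$ such that, in normal coordinates and a radially parallel frame at $x$, the sections $\psi_i:=C_i\psi(r_i\,\cdot)$ converge to a nonzero $\mathbb{Z}/2$ harmonic spinor or $1$-form $\psi_\infty$ on $T_xM$, which is homogeneous of positive degree. Here $|\psi_i|\to|\psi_\infty|$ locally uniformly, and $\psi_i\to\psi_\infty$ locally up to sign where $\psi_\infty\neq0$.}
\medskip

\begin{theorem}\label{nocross}
Let $\psi$ be a $\mathbb{Z}/2$ harmonic spinor or $1$-form on a connected Riemannian $3$-manifold. Suppose that near a point $x$ the set $\mathcal{Z}$ is the union of four $C^1$ arcs issuing from $x$ with distinct unit tangent vectors, and that the holonomy around each arc is $-1$. Then these four vectors form a critical set. In particular, no two of them are opposite, and up to rotation they belong to a countable list which depends neither on the manifold nor on $\psi$.
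\end{theorem}

\begin{proof}
Let $Z\subset T_xM$ be the set of the four unit vectors, and take $\psi_i$ as in Theorem 6.A. The rescaled arcs converge to the rays of $CZ$ in $C^1_{\rm loc}$. So on any compact subset of $T_xM\setminus CZ$ and for large $i$, we may regard $\psi_i$ as having values in $\mathcal{I}_Z$. These sections are locally uniformly bounded, and they solve first order elliptic systems whose coefficients converge smoothly to the Euclidean ones. By interior estimates, a subsequence converges smoothly on $T_xM\setminus CZ$ to a harmonic spinor or $1$-form with values in $\mathcal{I}_Z$.

The limit agrees with $\psi_\infty$ up to sign. Hence it is nonzero, homogeneous of positive degree and bounded on the unit sphere, so it is a cone on $Z$. The assertions now follow from Theorem \ref{main} and Lemma \ref{cones}-(i).
\end{proof}

If two $C^1$ strands of a branch set crossed at a nonzero angle, their four unit tangent vectors would form two antipodal pairs. By Theorem \ref{nocross}, such a crossing never occurs.

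\end{document}
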